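\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The kernel of the intersection form on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two geodesic currents on a free group $F$ of rank $N$ are \emph{translation equivalent} if they have the same intersection number with every tree in Outer space. We prove that, for $N\ge 3$, this happens if and only if their difference has a bounded $Out(F)$-orbit. We also decide which non-atomic ergodic currents are determined by their intersection numbers: exactly those whose $Out(F)$-orbit accumulates at zero. All the others are translation equivalent to purely atomic currents, and no current with full support is determined. Finally, we show that translation equivalence of elements is a generic phenomenon. The number of classes of length $n$ has exponential growth rate $2N-3$, and the class of a random word of length $n$ contains $(2N-1)^{n-o(n)}$ words.
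\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

On a closed hyperbolic surface, intersection numbers serve as coordinates. Thurston showed that a measured lamination is determined by its intersection numbers with simple closed curves. Otal~\cite{Ot} proved that a geodesic current is determined by its intersection numbers with all closed curves, and this is a key step in his proof of marked length spectrum rigidity.

For a free group $F$ of rank $N\ge 2$, the natural pairing is between trees and currents. Let $cv(F)$ be the unprojectivized Outer space, let $\overline{cv}(F)$ be its closure, and let $Curr(F)$ be the space of geodesic currents. Extending the construction in~\cite{Ka}, Kapovich and Lustig~\cite{KL1} obtained a continuous $Out(F)$-invariant \emph{intersection form}
\[
\langle\ ,\ \rangle:\overline{cv}(F)\times Curr(F)\to\mathbb R_{\ge 0}.
\]
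Its value on a tree $T$ and the counting current $\eta_g$ of $g\in F$ is the translation length $\|g\|_T$. In~\cite{KL2} they found the zero set of this form: $\langle T,\mu\rangle=0$ exactly when the dual lamination of $T$ contains the support of $\mu$.

This paper is about the kernel of the form, that is, about how much of a current can be recovered from its intersection numbers. We call currents $\mu,\mu'$ \emph{translation equivalent}, and write $\mu\equiv\mu'$, if
\[
\langle T,\mu\rangle=\langle T,\mu'\rangle\qquad\text{for every }T\in cv(F).
\]
The equality then holds on $\overline{cv}(F)$ by continuity. For elements of $F$ we write $g\equiv h$ if $\eta_g\equiv\eta_h$.

Translation equivalence of elements was introduced by Kapovich, Levitt, Schupp and Shpilrain~\cite{KLSS} as a measure of the degeneracy of the intersection form. They showed that $g\equiv h$ if and only if $g$ and $h$ have the same Whitehead graph in every basis. They also found two sources of examples, namely $SL_2$ trace identities and the redistribution of powers. Lee~\cite{Le1,Le2} found more examples and a recognition algorithm in rank two. The recent survey~\cite{Sh} reports no progress on characterizing the relation after Lee's work. These constructions all require words of a special algebraic form. Accordingly, in~\cite{KL2} the genericity of \emph{bounded} translation equivalence is presented as a contrast with translation equivalence itself.

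Fix a basis $A=\{a_1,\dots,a_N\}$ of $F$. A current $\mu$ is described by its weights $\langle v,\mu\rangle_A$, one for each nontrivial reduced word $v$. For $\mu=\eta_g$ the weight counts the occurrences of $v^{\pm1}$ in the cyclic word of $g$. Put $\|\mu\|_A=\sum_{a\in A}\langle a,\mu\rangle_A$. Our main result identifies the kernel in terms of the dynamics of $Out(F)$.

\begin{thm}\label{thm:main}
Let $N\ge 3$ and let $\mu,\mu'\in Curr(F)$. The following are equivalent:
\begin{enumerate}
\item $\mu\equiv\mu'$.
\item The $Out(F)$-orbit of $\mu-\mu'$ is bounded. That is, for every nontrivial reduced word $v$,
\[
\sup_{\phi\in Out(F)}\big|\langle v,\phi\mu\rangle_A-\langle v,\phi\mu'\rangle_A\big|<\infty .
\]
\item $\sup_{\phi\in Out(F)}\big|\,\|\phi\mu\|_A-\|\phi\mu'\|_A\big|<\infty$.
\end{enumerate}
\end{thm}

Thus if $\phi(g)$ and $\phi(h)$ have the same cyclic length for every automorphism $\phi$, then they also contain any given subword the same number of times, up to inversion and up to an error independent of $\phi$. The rank assumption is needed, since the counting current of $[a_1,a_2]$ is fixed by $Out(F_2)$.

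The main implication, (1)$\Rightarrow$(2), holds in every rank and has an explicit form. Define the \emph{minimal length} of a current by
\[
m(\mu)=\inf_{\phi\in Out(F)}\|\phi\mu\|_A=\inf\{\|\mu\|_B : B\text{ is a basis of }F\}.
\]

\begin{thm}\label{thm:quant}
Let $N\ge 2$ and let $\mu\equiv\mu'$. Then for every $k\ge 1$
\[
\sum_{|v|=k}\big|\langle v,\mu\rangle_A-\langle v,\mu'\rangle_A\big|\le 100\,Nk\,m(\mu).
\]
In particular, a current with $m(\mu)=0$ is determined by its intersection numbers.
\end{thm}

In the opposite direction, the kernel is very large. The reason is the following identity.

\begin{thm}\label{thm:add}
Let $u=a_1^2a_2^2\cdots a_N^2a_1$, and let $x,y$ be any words such that $uxu$ and $uyu$ are reduced as written. Then
\[
\|uxuy\|_T=\|ux\|_T+\|uy\|_T\qquad\text{for every }T\in\overline{cv}(F).
\]
\end{thm}

So the pieces of a cyclic word between successive occurrences of $u$ can be permuted at will without changing its length in any tree. The same is true for every word $u$ with a $2$-connected Whitehead graph. It turns out that for ergodic currents this mechanism and Theorem~\ref{thm:quant} are exactly complementary. We call a current \emph{purely atomic} if it is a countable sum of nonnegative multiples of counting currents.

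\begin{thm}\label{thm:otal}
Let $N\ge 2$.
\begin{enumerate}
\item A non-atomic ergodic current $\mu$ is determined by its intersection numbers if and only if $m(\mu)=0$. If $m(\mu)>0$, then its translation equivalence class is infinite-dimensional and contains a purely atomic current.
\item The class of every current with full support is infinite-dimensional.
\item Every current is translation equivalent to a sum $\mu_1+\mu_0$, where $\mu_1$ is purely atomic and almost every ergodic component of $\mu_0$ has minimal length zero.
\end{enumerate}
\end{thm}

Hence Otal's theorem fails for free groups on a dense set of currents, while Thurston's theorem has the following analogue.

\begin{cor}\label{cor:dual}
A current $\mu$ is determined by its intersection numbers in each of the following cases:
\begin{enumerate}
\item $\phi\mu=\lambda\mu$ for some $\phi\in Out(F)$ and some $\lambda\ne1$. This includes the attracting and repelling currents of atoroidal iwips.
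\item $\mu$ is ergodic, and $\langle T,\mu\rangle=0$ for some $T\in\overline{cv}(F)$ on which $F$ acts freely.
\end{enumerate}
\end{cor}

For elements we obtain sharp exponents. Let $\Omega_n$ be the set of cyclically reduced words of length $n$, which has about $(2N-1)^n$ elements. Let $t(n)$ be the number of translation equivalence classes that meet $\Omega_n$. For $w\in\Omega_n$ let $p(w)$ be the proportion of words in $\Omega_n$ that are translation equivalent to $w$.

\begin{thm}\label{thm:count}
Let $N\ge2$ and put $\delta=\log(2N-3)/\log(2N-1)$.
\begin{enumerate}
\item We have $\lim_{n\to\infty}t(n)^{1/n}=2N-3$.
\item Let $\epsilon>0$. With probability tending to $1$ as $n\to\infty$, a uniformly random $w\in\Omega_n$ satisfies $p(w)\ge\exp(-n^{\delta+\epsilon})$ and, if $N\ge3$, also $p(w)\le\exp(-n^{\delta-\epsilon})$.
\end{enumerate}
\end{thm}

Since $\delta<1$, the class of a random word has the same exponential growth rate as the whole group.

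Several ingredients of the proofs have earlier sources. Lemmas~\ref{lem:visible} and~\ref{lem:bases} adapt the proof of Theorem~A in~\cite{KLSS}. Lemma~\ref{lem:block} is a variant of Whitehead's cut vertex lemma~\cite{Wh}. The word $u$ above is a standard example of a word that occurs in no cyclically reduced primitive element, and such words were used in~\cite{KOOS} to construct words that are avoided by an entire automorphic orbit. Unfolding at a cut vertex is classical (see~\cite{Wi}), and currents are described by edge weights along unfolding sequences in~\cite{CH,NPR}. The number $2N-3$ is the growth rate of primitive conjugacy classes, found by Puder and Wu~\cite{PW}. Proposition~\ref{prop:growth} is in the spirit of their result and of the Birman--Series theorem~\cite{BS}. For curves on surfaces, equality of intersection numbers with all simple curves was studied by Leininger~\cite{Lei}.

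We do not address the algorithmic recognition of translation equivalence. We also leave open whether the current $\mu_0$ in Theorem~\ref{thm:otal}(3) is always unique.

Here is the plan of the paper. Section~\ref{sect:currents} fixes the notation. In Section~\ref{sect:fold} we approximate subword counts by combinations of length functions, uniformly over all bases, and prove Theorem~\ref{thm:quant}. Theorem~\ref{thm:main} is deduced in Section~\ref{sect:bounded}. Section~\ref{sect:block} contains the proof of Theorem~\ref{thm:add} and its version for currents. Theorem~\ref{thm:otal} and Corollary~\ref{cor:dual} are proved in Section~\ref{sect:ergodic}, and Theorem~\ref{thm:count} in Sections~\ref{sect:count} and~\ref{sect:random}.

\section{Geodesic currents}\label{sect:currents}

\begin{conv}
Throughout, $F$ is free of rank $N\ge2$ with basis $A$. A \emph{line} is an element of $\partial^2F=\{(\xi,\zeta)\in\partial F\times\partial F:\xi\ne\zeta\}$. A \emph{current} is a positive Radon measure on $\partial^2F$ that is invariant under $F$ and under the flip $(\xi,\zeta)\mapsto(\zeta,\xi)$. A nonzero current is \emph{ergodic} if every Borel set invariant under $F$ and the flip is null or conull. A bar denotes the reversal of an edge or a path.
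\end{conv}

\begin{defn}[Charts and weights]
A \emph{marked graph} is a finite connected graph $\Gamma$ with an identification of $\pi_1\Gamma$ with $F$. It is a \emph{chart} if it has no vertex of valence one. A chart has at most $2N-2$ \emph{branch vertices}, meaning vertices of valence at least three. They cut it into at most $3N-3$ \emph{natural edges}.

We identify $\partial\widetilde\Gamma$ with $\partial F$. For an oriented edge $e$ of $\widetilde\Gamma$, let $e^+\subseteq\partial F$ be the set of ends on the terminal side of $e$, and let $e^-$ be its complement. For a reduced path $p=e_1\cdots e_k$ in $\widetilde\Gamma$, with $k\ge1$, put
\[
p^-=e_1^-,\qquad p^+=e_k^+,\qquad Cyl(p)=p^-\times p^+ .
\]
The \emph{weight} of a nontrivial reduced path $v$ in $\Gamma$ is $\langle v,\mu\rangle_\Gamma=\mu(Cyl(\tilde v))$, where $\tilde v$ is any lift of $v$. If $\Gamma$ is the rose of a basis $B$, we write $\langle v,\mu\rangle_B$.
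\end{defn}

We use the following standard facts~\cite{Ka,KL1}.

\begin{prop}\label{prop:facts}
Let $\Gamma$ be a chart.
\begin{enumerate}
\item The $F$-invariant Radon measures on $\partial^2F$ correspond to the finite shift-invariant measures on the space of bi-infinite reduced paths in $\Gamma$. A current is determined by its weights, and convergence of currents is convergence of all weights.
\item For $g\ne1$, the weight $\langle v,\eta_g\rangle_\Gamma$ is the number of occurrences of $v$ and $\bar v$ in the reduced circuit representing $g$. Positive multiples of counting currents are dense in $Curr(F)$.
\item The intersection form is continuous, $Out(F)$-invariant, homogeneous in the tree and linear in the current. If $T\in cv(F)$ is obtained from $\widetilde\Gamma$ by assigning lengths $l(e)>0$ to the unoriented edges of $\Gamma$, then $\langle T,\mu\rangle=\sum_e l(e)\langle e,\mu\rangle_\Gamma$.
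\end{enumerate}
\end{prop}

By (2), a linear identity or inequality between continuous linear functions on $Curr(F)$ need only be checked on counting currents. By (1), every atom of a current is a periodic line. Note also that $\sum_{|v|=k}\langle v,\mu\rangle_A=2\|\mu\|_A$ for every $k\ge 1$.

\begin{notation}
Let $\mathcal V$ be the linear span of the functions $\langle T,\cdot\rangle$ on $Curr(F)$, where $T\in cv(F)$. Thus $\mu\equiv\mu'$ if and only if $h(\mu)=h(\mu')$ for all $h\in\mathcal V$.
\end{notation}

\begin{lem}\label{lem:visible}
Let $v$ be a nontrivial reduced path in a marked graph $\Gamma$. If the interior vertices of $v$ are pairwise distinct, then $\langle v,\cdot\rangle_\Gamma\in\mathcal V$.
\end{lem}

\begin{proof}
A path that leaves the core of $\Gamma$ has weight zero, so we may assume that $\Gamma$ is a chart. If $v$ is an edge, vary its length in Proposition~\ref{prop:facts}(3).

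Otherwise, deleting the first and last edges of $v$ leaves an embedded arc, possibly a point, which contains neither of these two edges. Collapsing this arc does not change the cylinder of $v$. So we may assume that $v=\bar d_1d_2$, where $d_1\ne d_2$ have a common origin $z$. If $z$ has valence two, then $v$ has the same weight as $d_1$. If not, move the origins of $d_1$ and $d_2$ to a new vertex, joined to $z$ by a new edge $d_3$. This again preserves the cylinder of $v$. The new vertex is trivalent, so in the new chart
\[
2\langle v,\mu\rangle=\langle d_1,\mu\rangle+\langle d_2,\mu\rangle-\langle d_3,\mu\rangle. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:bases}
If $\langle b,\mu\rangle_B=\langle b,\mu'\rangle_B$ for every basis $B$ and every $b\in B$, then $\mu\equiv\mu'$.
\end{lem}

\begin{proof}
Let $x,y\in B^{\pm1}$ with $x\ne y^{\pm1}$, and let $B'$ be obtained from $B$ by replacing $x$ with $xy$. Then
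\[
\langle y,\cdot\rangle_{B'}=\langle x,\cdot\rangle_B+\langle y,\cdot\rangle_B-2\langle xy,\cdot\rangle_B .
\]
Hence $\mu$ and $\mu'$ give $xy$ the same weight.

Now let $e$ be an edge of a chart. If $e$ is non-separating, then its weight is that of a letter in the basis given by a maximal tree that avoids $e$. If $e$ is separating, a maximal tree gives a basis $B=B_1\sqcup B_2$, divided according to the two sides of $e$. The weight of $e$ is then the sum of the weights $\langle xy,\cdot\rangle_B$ over $x\in B_1^{\pm1}$ and $y\in B_2^{\pm1}$. So all edge weights of $\mu$ and $\mu'$ agree, and Proposition~\ref{prop:facts}(3) applies.
\end{proof}

\section{Counting subwords along a folding sequence}\label{sect:fold}

\begin{conv}
In this section we fix $k\ge1$ and a function $\psi$ with values in $[0,1]$, defined on all words of length $k$ in $A^{\pm1}$, reduced or not. We assume that $\psi(v^{-1})=\psi(v)$. For a linear or cyclic word $W$, let $\Psi(W)$ be the sum of $\psi$ over all occurrences of subwords of length $k$ in $W$. In a cyclic word an occurrence may wrap around. For a current put
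\[
\Psi(\mu)=\frac12\sum_{v\text{ reduced},\ |v|=k}\psi(v)\langle v,\mu\rangle_A .
\]
Thus $\Psi(\eta_g)=\Psi(W)$, where $W$ is the reduced cyclic word of $g$.
\end{conv}

If a cyclic word $W$ is cut into $s\ge1$ linear words $I_1,\dots,I_s$, then
\begin{equation}\label{eq:cut}
\Big|\Psi(W)-\sum_j\Psi(I_j)\Big|\le sk .
\end{equation}

\begin{defn}[Labelled graphs and folds]
A \emph{labelled graph} is a finite connected graph with a homotopy equivalence to the rose of $A$ that maps each edge to an edge. It is a marked graph, and each path $p$ in it has a label $lab(p)$, which is a word in $A^{\pm1}$.

A \emph{fold} identifies two distinct oriented edges $e_1,e_2$ with the same origin and the same label. Their terminal vertices are distinct, since otherwise $e_1\bar e_2$ would be an essential loop with trivial label. So a fold is a homotopy equivalence, and it produces a labelled graph.

An oriented edge is \emph{clear} if every reduced path of length at most $k$ that begins with it is embedded. A fold is \emph{good} if at least one of $e_1,e_2$ is clear, and \emph{bad} otherwise. For a good fold we choose the notation so that $e_1$ is clear.
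\end{defn}

\begin{lem}\label{lem:bad}
A sequence of folds $\Gamma_0\to\Gamma_1\to\dots\to\Gamma_q$ of labelled graphs contains at most $2k(2N-1)$ bad folds.
\end{lem}

\begin{proof}
At a bad fold, choose for each of $e_1,e_2$ a reduced path of length at most $k$ that begins with this edge and ends at its first repeated vertex. The union $Z$ of these two paths is a connected subgraph with at most $2k$ edges. It contains $e_1$ and $e_2$, and all its vertices have valence at least two in $Z$.

We follow a subgraph $Y$ along the sequence, starting from the empty subgraph. Just before each bad fold we replace $Y$ by $Y\cup Z$. At each fold we replace $Y$ by its image. Put
\[
\kappa(Y)=b_1(Y)-\chi(Y)=2b_1(Y)-b_0(Y),
\]
where $b_i$ denotes the Betti numbers. Then $\kappa(\emptyset)=0$ and $\kappa(Y)\le 2N-1$.

The restriction of a fold to $Y$ is either a homotopy equivalence onto its image or the identification of two vertices. In neither case does $\kappa$ decrease.

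We claim that adding $Z$ increases $\kappa$ whenever $Z\not\subseteq Y$. If $Z$ is disjoint from $Y$, the increase is $2b_1(Z)-1\ge1$. Otherwise every new vertex meets at least two ends of new edges, and some new edge has an end in $Y$. So there are more new edges than new vertices, and $\chi$ decreases while $b_1$ does not. This proves the claim.

Therefore $Y$ is enlarged at most $2N-1$ times, each time by at most $2k$ edges. Every bad fold identifies two edges of $Y$, and no fold increases the number of its edges. The lemma follows.
\end{proof}

The point of the next statement is that the constant does not depend on $B$.

\begin{prop}\label{prop:approx}
For every basis $B$ of $F$ there is $h\in\mathcal V$ such that
\[
|\Psi(\mu)-h(\mu)|\le12Nk\,\|\mu\|_B\qquad\text{for all }\mu\in Curr(F).
\]
\end{prop}

\begin{proof}
For $b\in B$ let $w_b$ be the reduced word in $A^{\pm1}$ representing $b$. Let $\Gamma_0$ be a wedge of subdivided circles labelled by the words $w_b$. By Stallings~\cite{St}, there is a sequence of folds $\Gamma_0\to\dots\to\Gamma_q$ that ends at the rose of $A$. Write $e_1^i,e_2^i$ for the edges of $\Gamma_i$ folded at stage $i$. Define
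\[
h(\mu)=\sum_{b\in B}\Psi(w_b)\langle b,\mu\rangle_B
-2\sum_{i\text{ good}}\ \sum_p\psi(lab(p))\,\langle\bar e_2^{\,i}p,\mu\rangle_{\Gamma_i},
\]
where $p$ ranges over the reduced paths of length $k$ in $\Gamma_i$ that begin with $e_1^i$. These paths are embedded, so $h\in\mathcal V$ by Lemma~\ref{lem:visible}. It suffices to prove the estimate for $\mu=\eta_g$. Put $n=\|\eta_g\|_B\ge1$.

\smallskip
\emph{Step 1: the effect of one fold.}
Let $\gamma_i$ be the reduced circuit representing $g$ in $\Gamma_i$, and let $W_i$ be its label, a cyclic word that need not be reduced. Then $W_0$ is a concatenation of $n$ words $w_b^{\pm1}$, and $W_q$ is the reduced cyclic word of $g$.

Fix $i$ and drop the superscripts. Call an occurrence of $\bar e_1e_2$ or $\bar e_2e_1$ in $\gamma_i$ a \emph{pair of stage $i$}. Two such pairs cannot overlap, because $e_2\ne\bar e_1$. The edge following a pair is neither $\bar e_1$ nor $\bar e_2$, since $\gamma_i$ is reduced and $e_1,e_2$ have distinct terminal vertices. Consequently two pairs cannot be adjacent. Moreover, after all pairs are deleted, the image of the remaining circuit is reduced in $\Gamma_{i+1}$. Indeed, a backtrack across a deleted pair would require the edge following that pair to be $\bar e_1$ or $\bar e_2$. Hence $W_{i+1}$ is obtained from $W_i$ by deleting exactly the pairs of stage $i$.

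For a pair $P$ of stage $i$, let $p_P$ be the path of length $k$ that starts with the edge $e_1$ of $P$ and continues along $\gamma_i$ or $\bar\gamma_i$ away from the midpoint of $P$. Put $\pi(P)=\psi(lab(p_P))$. By Proposition~\ref{prop:facts}(2),
\begin{equation}\label{eq:h}
h(\eta_g)=H-2\sum_{P\text{ of a good stage}}\pi(P),
\qquad H:=\sum_{b\in B}\Psi(w_b)\langle b,\eta_g\rangle_B .
\end{equation}

\smallskip
\emph{Step 2: the cancellation pattern.}
View every pair as two positions in $W_0$. They bound an arc all of whose other positions were deleted at earlier stages. Any two of these arcs are nested or disjoint, so the pairs form a rooted forest under inclusion of arcs. A leaf consists of two adjacent mutually inverse letters of $W_0$. These occur only at the $n$ junctions between the words $w_b^{\pm1}$, so the forest has at most $n$ leaves. It follows that it has at most $n$ roots, and at most $n$ nodes with more than one child. Pairs of the same stage are not nested, so there are at most $n$ pairs of each stage.

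Divide the forest into \emph{chains}. A chain starts at a leaf or at a node with several children, and continues towards the root for as long as the next node has only one child. There are at most $2n$ chains. If a pair has only one child, then its two positions are adjacent to those of the child. So the pairs of a chain $C$ occupy two intervals of $W_0$, which spell mutually inverse words $I_C^{-1}$ and $I_C$.

The positions that are never deleted form at most $n$ intervals $J_1,\dots,J_s$ of $W_0$. If nothing is deleted, we cut $W_0$ once to get a single interval. Thus $W_0$ is cut into at most $5n$ intervals, and $W_q$ is cut into $J_1,\dots,J_s$. By \eqref{eq:cut},
\begin{gather*}
|H-\Psi(W_0)|\le nk,\qquad
\Big|\Psi(W_q)-\sum_j\Psi(J_j)\Big|\le nk,\\
\Big|\Psi(W_0)-\sum_j\Psi(J_j)-2\sum_C\Psi(I_C)\Big|\le5nk .
\end{gather*}
Therefore
\begin{equation}\label{eq:chains}
\Big|H-2\sum_C\Psi(I_C)-\Psi(W_q)\Big|\le7nk .
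\end{equation}

\smallskip
\emph{Step 3: comparison.}
Suppose that $P$ belongs to a chain $C$ and is not among its outermost $k-1$ pairs. The next $k-1$ pairs of $C$ are deleted at strictly later stages, so they are still present at the stage of $P$. Hence $lab(p_P)$ is the subword of $I_C$ of length $k$ that begins at the position of $P$. This holds whichever of the two edges of $P$ is $e_1$. It follows that
\[
\Big|\sum_{P\in C}\pi(P)-\Psi(I_C)\Big|\le k
\]
for each of the at most $2n$ chains. By Lemma~\ref{lem:bad}, at most $2k(2N-1)n$ pairs belong to bad stages. Combining these estimates with \eqref{eq:h} and \eqref{eq:chains} gives
\[
|h(\eta_g)-\Psi(W_q)|\le 7nk+4nk+4(2N-1)nk=(8N+7)nk\le12Nnk. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Put $\psi(v)=1$ if $v$ is reduced and $\langle v,\mu\rangle_A>\langle v,\mu'\rangle_A$, and $\psi(v)=0$ otherwise. Since $\|\mu\|_A=\|\mu'\|_A$, the weights of the words of length $k$ have the same sum for both currents. Hence
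\[
\sum_{|v|=k}\big|\langle v,\mu\rangle_A-\langle v,\mu'\rangle_A\big|=4\big(\Psi(\mu)-\Psi(\mu')\big).
\]
Let $B$ be any basis, and let $h$ be given by Proposition~\ref{prop:approx}. We have $h(\mu)=h(\mu')$ and $\|\mu\|_B=\|\mu'\|_B$. So the right-hand side is at most $96Nk\|\mu\|_B$. Now take the infimum over $B$.
\end{proof}

\section{Bounded orbits}\label{sect:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu\equiv\mu'$, then $\phi\mu\equiv\phi\mu'$ and $m(\phi\mu)=m(\mu)$ for every $\phi\in Out(F)$. So Theorem~\ref{thm:quant} shows that (1) implies (2). Clearly (2) implies (3).

Assume (3), so that $\|\mu\|_B-\|\mu'\|_B$ is bounded as $B$ ranges over all bases. Let $B=\{c\}\sqcup B_0$ be a basis. Since $N\ge3$, there is an infinite reduced word $\omega$ in $B_0^{\pm1}$ that is not eventually periodic. Let $\omega_n$ be its prefix of length $n$, and put $B_n=\{c\omega_n\}\sqcup B_0$.

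Fix $g\in F$, and rewrite its cyclic word from $B$ to $B_n$. Let $y\in F(B_0)$ be the word between two consecutive letters $c^{\pm1}$. According to the signs of these letters, $y$ is replaced by one of
\[
\omega_n^{-1}y,\qquad y\omega_n,\qquad \omega_n^{-1}y\omega_n,\qquad y,
\]
and $y\ne1$ in the last two cases. A nontrivial $y$ does not fix $\omega\in\partial F$, so the cancellation in $\omega_n^{-1}y\omega_n$ is bounded independently of $n$. Hence
\[
\|\eta_g\|_{B_n}=n\langle c,\eta_g\rangle_B+O(1)\qquad\text{as }n\to\infty .
\]
This means that the Cayley trees of $B_n$, scaled by $1/n$, converge in $\overline{cv}(F)$ to the Bass--Serre tree $T_c$ of the free splitting with vertex group $F(B_0)$ and stable letter $c$.

The functions $\langle T_c,\cdot\rangle$ and $\langle c,\cdot\rangle_B$ agree on counting currents, hence everywhere. By the continuity of the intersection form,
\[
\langle c,\mu\rangle_B-\langle c,\mu'\rangle_B=\lim_{n\to\infty}\frac{\|\mu\|_{B_n}-\|\mu'\|_{B_n}}{n}=0 .
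\]
Since $B$ and $c$ were arbitrary, Lemma~\ref{lem:bases} gives (1).
\end{proof}

\section{Blocking paths}\label{sect:block}

\begin{defn}[Blocking paths and spanned paths]
Let $\Gamma$ be a chart, and consider a reduced path in $\Gamma$, or a set of lines realized in $\Gamma$. Its \emph{Whitehead graph} at a vertex $z$ has as vertices the oriented edges with origin $z$. Two of them, $d$ and $d'$, are joined if the turn $\bar dd'$ occurs in either direction. We call a Whitehead graph \emph{$2$-connected} if deleting any one vertex leaves a connected graph. This is automatic when $z$ has valence two. A reduced path is \emph{blocking} if all its Whitehead graphs are $2$-connected.

A \emph{half-space} is a set $e^+$, where $e$ is an edge in the universal cover of some chart. A set $U\subseteq\partial F$ \emph{splits} $K\subseteq\partial F$ if $K$ meets both $U$ and its complement. A nontrivial reduced path $v$ in $\Gamma$ is \emph{spanned} if some half-space splits both $\tilde v^-$ and $\tilde v^+$. This does not depend on the lift $\tilde v$.
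\end{defn}

The word $a_1^2\cdots a_N^2a_1$ is blocking, because its Whitehead graph is a cycle of length $2N$.

\begin{lem}\label{lem:block}
A blocking path is not spanned.
\end{lem}

\begin{proof}
Let $u$ be a blocking path in $\Gamma$, with lift $\tilde u$, and let $U$ be a half-space. There is an edge $e$ of $\widetilde\Gamma$ such that $U$ splits $e^+$: take a point of $U$, a point of its complement and any third point, and let $e$ point from the third towards the centre of their tripod.

Replace $e$ by a following edge with the same property for as long as possible. This process stops, since $U$ is open and closed. Let $z$ be the terminal vertex of the last edge $e$. For each edge $d\ne\bar e$ with origin $z$, the set $d^+$ lies in $U$ or in its complement, and both cases occur.

The Whitehead graph of $u$ at the image of $z$ stays connected when $\bar e$ is deleted. So some translate $g\tilde u$ takes a turn at $z$ between edges of the two different kinds. Then one of the sets $g\tilde u^-$, $g\tilde u^+$ lies in $U$, and the other lies in its complement.

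If $U$ split both $\tilde u^-$ and $\tilde u^+$, then $gU$ would split both $g\tilde u^-$ and $g\tilde u^+$. Hence $gU$ would split both $U$ and its complement. This is impossible, since $U$ and $gU$ are defined by edges of the same tree.
\end{proof}

\begin{conv}
For the rest of this section, $u$ is a blocking path in a chart $\Gamma$, with a fixed lift $\tilde u$. Through the origin of $\tilde u$ we regard closed paths at the origin of $u$ as elements of $F$. A \emph{return} is a nontrivial closed path $r$ such that $ru$ is reduced and begins with $u$. It is a \emph{first return} if $u$ occurs in $ru$ only as a prefix and as a suffix. Returns are cyclically reduced, and a concatenation of returns is a return.
\end{conv}

\begin{lem}\label{lem:point}
For every $T\in cv(F)$ there is a vertex $o\in T$ with the following property. If a line contains $g\tilde u$ in $\widetilde\Gamma$, then it passes through $go$ in $T$. If it contains $g\tilde u$ and later $g'\tilde u$, then $g'o$ does not precede $go$ along the line in $T$.
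\end{lem}

\begin{proof}
Let $H^-$ and $H^+$ be the convex hulls in $T$ of $\tilde u^-$ and $\tilde u^+$. An edge $e$ of $T$ lies in $H^\pm$ if and only if $e^+$ splits $\tilde u^\pm$. By Lemma~\ref{lem:block}, the subtrees $H^-$ and $H^+$ have no common edge. Let $o$ be the point of $H^+$ nearest to $H^-$.

A line in $Cyl(\tilde u)$ begins in $H^-$ and ends in $H^+$, so it enters $H^+$ at $o$. In the same way, a line containing $g\tilde u$ enters $gH^+$ at $go$. If $g'\tilde u$ occurs later on the line, then $g'\tilde u^+\subseteq g\tilde u^+$, and so $g'H^+\subseteq gH^+$.
\end{proof}

\begin{prop}\label{prop:add}
For all returns $r_1,\dots,r_s$ and all $T\in\overline{cv}(F)$,
\[
\|r_1\cdots r_s\|_T=\|r_1\|_T+\dots+\|r_s\|_T .
\]
\end{prop}

\begin{proof}
By continuity we may assume that $T\in cv(F)$. The axis of a return $r$ in $\widetilde\Gamma$ contains $\tilde u$. So $o$ lies on the axis of $r$ in $T$, and $\|r\|_T=d(o,ro)$. The axis of $r_1\cdots r_s$ contains $\tilde u,\ r_1\tilde u,\ \dots,\ r_1\cdots r_s\tilde u$ in this order. Hence the points $o,\ r_1o,\ \dots,\ r_1\cdots r_so$ lie in this order on a geodesic of $T$.
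\end{proof}

Theorem~\ref{thm:add} is the case $r_1=ux$, $r_2=uy$. We now apply the same cutting to a current. Let $Z(u)$ be the set of lines that contain a lift of $u$ or of $\bar u$.

\begin{prop}\label{prop:reglue}
Let $\mu$ be a current concentrated on $Z(u)$. Then
\[
\mu\equiv\sum_r c_r\eta_r,\qquad\text{with}\quad \tfrac12\langle ru,\mu\rangle_\Gamma\le c_r\le\langle ru,\mu\rangle_\Gamma,
\]
where $r$ ranges over the first returns. If at least two of the $c_r$ are positive, then the class of $\mu$ is infinite-dimensional. This is the case whenever $\mu$ is nonzero and non-atomic.
\end{prop}

\begin{proof}
Let $Z^+$ be the set of lines that contain a lift of $u$, and let $Z^-$ be its image under the flip. Put
\[
\lambda=\mu|_{Z^+\setminus Z^-}+\tfrac12\,\mu|_{Z^+\cap Z^-}.
\]
Then $\mu$ is the sum of $\lambda$ and its flip. Put $c_r=\lambda(Cyl(\widetilde{ru}))$, where $\widetilde{ru}$ is the lift beginning with $\tilde u$. These numbers satisfy the stated bounds.

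By Poincar\'e recurrence, $\lambda$-almost every line contains a bi-infinite sequence of lifts of $u$. List them in order as $g_i\tilde u$, $i\in\mathbb Z$. Each $g_i^{-1}g_{i+1}$ is a first return.

Let $T\in cv(F)$, and let $o$ be as in Lemma~\ref{lem:point}. The points $g_io$ are in order along the line in $T$, and they leave every bounded set because the action is proper. So each edge of the line in $T$ lies in exactly one segment $[g_io,g_{i+1}o]$. For an edge $e$ of $T$, the number $\mu(Cyl(e))$ is the $\lambda$-measure of the set of lines that cross $e$ in either direction. Therefore
\[
\mu(Cyl(e))=\sum_r c_r\,\#\{g\in F: e\subseteq g[o,ro]\}.
\]
Multiply by the length of $e$ and sum over representatives of the orbits of unoriented edges. This gives
\[
\langle T,\mu\rangle=\sum_rc_r\,d(o,ro)=\sum_rc_r\|r\|_T .
\]
For a Cayley tree $T$ this shows that $\sum c_r\eta_r$ is a Radon measure. For general $T$ it shows that this current is equivalent to $\mu$.

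Suppose that $c_r,c_{r'}>0$ with $r\ne r'$. By Proposition~\ref{prop:add}, for each $j\ge1$ we may add a small positive multiple of $\eta_{r^jr'}-j\eta_r-\eta_{r'}$ to this current without leaving its class. The elements $r^jr'$ are not proper powers, as their sequences of first returns show, and they have distinct lengths in $\Gamma$. So these perturbations are linearly independent.

Finally, if only one $c_r$ is positive, then $\lambda$ is concentrated on the translates of the axis of $r$, and $\mu$ is atomic.
\end{proof}

\section{Unfolding and ergodic currents}\label{sect:ergodic}

A \emph{labelled chart} is a labelled graph that is a chart. A set $L$ of lines is \emph{legal} in it if every line of $L$ is realized by a bi-infinite reduced path whose label is reduced.

\begin{lem}\label{lem:unfold}
Let $L$ be a set of lines. Suppose that in every chart some Whitehead graph of $L$ fails to be $2$-connected. Then for every $j\ge0$ there is a labelled chart with $N+j$ edges in which $L$ is legal.
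\end{lem}

\begin{proof}
For $j=0$ take the rose of $A$. Suppose that $L$ is legal in $\Gamma$. By assumption there are a vertex $z$ and a partition $\{d\}\sqcup P\sqcup Q$ of the oriented edges with origin $z$, such that $P$ and $Q$ are nonempty and $L$ takes no turn between $P$ and $Q$.

Replace $z$ by two vertices $z_P$ and $z_Q$, which become the origins of the edges in $P$ and in $Q$ respectively. Replace $d$ by two copies with origins $z_P$ and $z_Q$ and a common terminal vertex. If $d$ is a loop, then $\bar d$ lies in $P$ or in $Q$, and this terminal vertex is $z_P$ or $z_Q$ accordingly. The new graph $\Gamma'$ has one more edge and no vertex of valence one. Folding the two copies of $\bar d$ gives back $\Gamma$, so $\Gamma'$ is a labelled chart.

Every line of $L$ lifts from $\Gamma$ to $\Gamma'$. For an occurrence of $d$ or $\bar d$, we choose the copy according to whether the other edge of the adjacent turn at $z$ lies in $P$ or in $Q$. The lift has the same label, so $L$ is legal in $\Gamma'$.
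\end{proof}

We say that a current is \emph{carried} by a free factor $H$ if it is concentrated on $F\cdot\partial^2H$.

\begin{prop}\label{prop:dich}
Let $\mu$ be an ergodic current that is not carried by a proper free factor. Suppose that every blocking path in every chart has $\mu$-weight zero. Then $m(\mu)=0$.
\end{prop}

\begin{proof}
Let $L$ be the support of $\mu$. By ergodicity, in any chart almost every line takes all the turns of positive weight. If all Whitehead graphs of $L$ in that chart were $2$-connected, a finite subpath of such a line of $L$ would be a blocking path of positive weight. So Lemma~\ref{lem:unfold} applies. It gives labelled charts $\Gamma_j$ in which $L$ is legal and whose numbers of edges tend to infinity.

The map from $\widetilde\Gamma_j$ to the Cayley tree is injective on each line of $L$. Hence for every nontrivial reduced word $v$
\begin{equation}\label{eq:legal}
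\langle v,\mu\rangle_A=\sum_{lab(p)=v}\langle p,\mu\rangle_{\Gamma_j}.
\end{equation}
All edges in a natural edge $E$ have the same weight, which we call the weight of $E$. By \eqref{eq:legal}, it is at most $\|\mu\|_A/|E|$.

Pass to a subsequence along which the $\Gamma_j$ are homeomorphic, and each natural edge either has a constant label or has length tending to infinity. Call the edges of the second kind \emph{long}. There is at least one, and the largest weight $\epsilon_j$ of a long edge tends to $0$. The remaining natural edges form a proper subgraph $Y$, which together with its labels is independent of $j$.

The fundamental group of each component of $Y$ is a proper free factor, possibly trivial. By ergodicity, $\mu$ gives measure zero to the set of lines that can be read in $Y$. Let $\beta_s$ be the total weight of the reduced words of length $2s+1$ that label paths in $Y$. By compactness, $\beta_s$ decreases to the measure of the set of bi-infinite reduced words that can be read in $Y$. Thus $\beta_s\to0$.

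The weight of an edge $e$ of $Y$ is the sum of the weights of the reduced paths of length $2s+1$ in $\Gamma_j$ with middle edge $e$. By \eqref{eq:legal}, the paths contained in $Y$ contribute at most $\beta_s$. Every other path contains an extreme edge of a long natural edge. There are at most $12N$ such oriented edges and $2s+1$ possible positions, so
\[
\langle e,\mu\rangle_{\Gamma_j}\le\beta_s+12N(2s+1)\epsilon_j .
\]
Letting first $j$ and then $s$ tend to infinity, we see that all edge weights in $\Gamma_j$ tend to zero.

A maximal tree of $\Gamma_j$ gives a basis $B_j$ for which $\|\mu\|_{B_j}$ is a sum of $N$ edge weights. Hence $m(\mu)=0$.
\end{proof}

\begin{rem}\label{rem:factor}
Let $H$ be a free factor of rank at least two, and extend a basis of $H$ to a basis of $F$. Assigning weight zero to all words that involve a new letter defines a continuous linear injection $\iota:Curr(H)\to Curr(F)$. Its image is the set of currents carried by $H$. It takes the counting current of $h\in H$ to the counting current of $h$ in $F$, and a current $\nu$ is ergodic or non-atomic if and only if $\iota\nu$ is.

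For $T\in cv(F)$ let $T_H$ be the minimal $H$-invariant subtree. Then $\langle T,\iota\nu\rangle=\langle T_H,\nu\rangle$, since this holds for counting currents. So $\iota$ preserves translation equivalence. Also $m(\iota\nu)\le m(\nu)$, since every basis of $H$ extends to a basis of $F$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:otal}]
(1) If $m(\mu)=0$, then Theorem~\ref{thm:quant} applies. Suppose that $m(\mu)>0$, and let $H$ be a free factor of least rank that carries $\mu$. This rank is at least two because $\mu$ is non-atomic. Write $\mu=\iota\nu$. Then $\nu$ is ergodic, is carried by no proper free factor of $H$, and has $m(\nu)>0$.

By Proposition~\ref{prop:dich}, some blocking path $u$ in a chart of $H$ has positive $\nu$-weight. By ergodicity, $\nu$ is concentrated on $Z(u)\subseteq\partial^2H$. Now apply Proposition~\ref{prop:reglue} to $\nu$, and then apply $\iota$.

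(2) Let $u=a_1^2\cdots a_N^2a_1$. All the words $ua_1^j$, $j\ge0$, are first returns. If $\mu$ has full support, then they all have positive coefficients when Proposition~\ref{prop:reglue} is applied to $\mu|_{Z(u)}$. Adding back the rest of $\mu$ gives the claim.

(3) There are countably many triples consisting of a free factor $H$ of rank at least two, a chart of $H$ and a blocking path $u$ in it. List the corresponding Borel sets $F\cdot Z(u)$ as $Z_1,Z_2,\dots$. By Proposition~\ref{prop:reglue} and Remark~\ref{rem:factor}, the restriction of $\mu$ to $Z_j\setminus\bigcup_{i<j}Z_i$ is equivalent to a purely atomic current. Equivalence preserves $\|\cdot\|_A$, so the sum of these atomic currents converges.

It remains to consider the restriction of $\mu$ to the complement of $\bigcup Z_j$. Add its atoms to the sum, and call what is left $\mu_0$. Almost every ergodic component of $\mu_0$ is non-atomic and gives measure zero to every $Z_j$. By the proof of (1), such a component has minimal length zero.
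\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
In case (1) we have $m(\mu)=m(\phi\mu)=\lambda m(\mu)$, so $m(\mu)=0$. In case (2), every nonzero purely atomic current has positive intersection number with $T$. So $\mu$ is neither purely atomic nor equivalent to a purely atomic current. Being ergodic, it is non-atomic, and Theorem~\ref{thm:otal}(1) applies.
\end{proof}

\section{Counting translation equivalence classes}\label{sect:count}

\begin{notation}
Let $\mathcal R$ consist of the reduced words in $A^{\pm1}$ of length $1$ or $2$, together with the reduced words $avb$, where $a,b$ are letters and $v$ is spanned. The set of spanned words is closed under inversion and under passing to nontrivial subwords. So the same holds for $\mathcal R$.
\end{notation}

\begin{lem}\label{lem:local}
If $\langle w,\mu\rangle_A=\langle w,\mu'\rangle_A$ for all $w\in\mathcal R$, then $\mu\equiv\mu'$.
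\end{lem}

\begin{proof}
By Proposition~\ref{prop:facts}(3), it suffices to show that $\mu$ and $\mu'$ agree on $(\partial F\setminus U)\times U$ for every half-space $U$. Since $U$ is open and closed, there is a finite nonempty subtree $\tau$ of the Cayley tree such that $U$ does not split $e^+$ for any edge $e$ leaving $\tau$. Choose $\tau$ minimal. If an edge $d$ of $\tau$ ends at a leaf of $\tau$, then $U$ splits $d^+$, for otherwise this leaf could be removed. Hence $U$ splits both $p^-$ and $p^+$ for every nontrivial reduced path $p$ in $\tau$.

Now $(\partial F\setminus U)\times U$ is a finite disjoint union of cylinders $Cyl(\bar e\,p\,e')$, where $e$ and $e'$ leave $\tau$ and $p$ is the possibly trivial path in $\tau$ between their origins. The label of each such path $\bar e\,p\,e'$ lies in $\mathcal R$.
\end{proof}

\begin{prop}\label{prop:growth}
For every $\rho>2N-3$ there is $C\ge1$ such that, for all $k$, the set $\mathcal R$ has at most $C\rho^k$ words of length $k$.
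\end{prop}

\begin{proof}
Let $L$ be the set of lines all of whose finite subwords are spanned, and let $l_k$ be the number of words of length $k$ that occur in lines of $L$. We first show that $l_k=O(z^{-k})$ for every $z$ with $0<z<1/(2N-3)$.

A line $\ell\in L$ contains no lift $\tilde u$ of a blocking path in any chart. Indeed, $\tilde u^-$ and $\tilde u^+$ would be neighbourhoods of the endpoints of $\ell$. A long enough segment $\tilde v$ of $\ell$ in the Cayley tree would then satisfy $\tilde v^\pm\subseteq\tilde u^\pm$, and $u$ would be spanned, contrary to Lemma~\ref{lem:block}. So Lemma~\ref{lem:unfold} applies to $\{\ell\}$. Thus, for each $M$, every line of $L$ is read along a reduced path in one of the finitely many labelled charts with $N+M$ edges.

Let $\Gamma$ be such a chart. It has a natural edge $E$ with $|E|\ge M/3N$. Each component of the complement of the interior of $E$ has rank at most $N-1$. Consider a reduced path of length $j$ in this complement that starts at a given branch vertex of $\Gamma$, and extend it to the end of its last natural edge. The extended path is determined by its terminal vertex and by the reduced word, of length at most $j$, that records the natural edges it crosses outside a fixed maximal tree. So the number of such paths is at most $2N$ times the size of the ball of radius $j$ in the free group of rank $N-1$. Hence the sum of $z^{|p|}$ over all these paths $p$ is at most a finite constant $D=D(N,z)$.

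Choose $M$ so large that $2Dz^{M/3N}<1$. Decompose the reduced paths of $\Gamma$ at their complete crossings of $E$. Up to a constant factor that depends on $\Gamma$ and accounts for the incomplete natural edges at the two ends, the sum of $z^{|p|}$ over all reduced paths is at most
\[
D\sum_{s\ge0}\big(2Dz^{|E|}\big)^s<\infty .
\]
This proves that $l_k=O(z^{-k})$.

Now fix $k$ with $l_k^{1/k}<\rho$. By compactness there is $K$ with the following property: if a subword of length $k$ of a spanned word is at distance at least $K$ from both ends, then it occurs in a line of $L$. Cutting into pieces of length $k$, we see that the number of spanned words of length $n$ is $O(l_k^{n/k})$. The same bound follows for $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(1)]
Let $y\ne y'$ be reduced words in $a_2,\dots,a_N$. In the basis $\{a_1y,a_2,\dots,a_N\}$, the element $a_1y$ has cyclic length $1$, while $a_1y'$ has cyclic length $1+|y^{-1}y'|$. So these elements are not equivalent, and $t(n)\ge(2N-3)^{n-1}$.

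For the upper bound fix $\rho>2N-3$, let $C$ be as in Proposition~\ref{prop:growth}, and let $4<K<n$. Regard $w\in\Omega_n$ as a cyclic word with positions in $\mathbb Z/n\mathbb Z$. Let $J$ be the set of positions covered by occurrences of words of $\mathcal R$ of length $K$. Record the following data:
\begin{enumerate}
\item[(a)] the weights of all reduced words of length less than $K$;
\item[(b)] the set $J$, and the letters of $w$ at the positions in $J$.
\end{enumerate}
Every occurrence of a word of $\mathcal R$ of length at least $K$ lies in $J$. So these data determine all weights of $\eta_w$ on $\mathcal R$. By Lemma~\ref{lem:local}, they determine the class of $w$.

The number of possibilities for (a) is bounded by a polynomial in $n$. A minimal cover of $J$ by the occurrences that define it covers each position at most twice, so it has at most $2n/K$ members. Trimming them, we write $J$ as a disjoint union of at most $2n/K$ intervals, each of which spells a word of $\mathcal R$. Hence the number of possibilities for (b) is at most
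\[
\sum_{s\le 2n/K}\binom ns^2C^s\rho^n .
\]
It follows that $\limsup t(n)^{1/n}\le\rho\,\theta_K$, where $\theta_K\to1$ as $K\to\infty$. Let $K\to\infty$ and then $\rho\to2N-3$.
\end{proof}

\section{Random elements}\label{sect:random}

Put $q=2N-1$, so that $q^\delta=2N-3$. At least two thirds of the reduced words of length $n$ are cyclically reduced, and so $|\Omega_n|\ge\frac23q^n$. At most $q^{n-s}$ words of $\Omega_n$ have prescribed letters at $s\ge1$ given positions. Thus, for a uniformly random $w\in\Omega_n$,
\begin{equation}\label{eq:prob}
\mathbb P(w\text{ has prescribed letters at }s\text{ given positions})\le2q^{-s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}(2)]
\emph{The lower bound.}
Choose $\theta$ with $\delta<\theta<\min(1,\delta+\epsilon)$, and $\rho$ with $2N-3<\rho<q^\theta$. For $v\in\mathcal R$ with $|v|\le n$ put $X_v(w)=\langle v,\eta_w\rangle_A$, and let $X$ be the vector of all these random variables. By \eqref{eq:prob} we have $\mathbb EX_v\le4nq^{-|v|}$.

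Among nonnegative integer random variables with mean $\lambda$, the geometric one has the largest Shannon entropy. This entropy is $(1+\lambda)\log(1+\lambda)-\lambda\log\lambda$, which is at most $C_\theta\lambda^\theta$ for a constant $C_\theta$. By subadditivity and Proposition~\ref{prop:growth}, the entropy of $X$ is at most
\[
C_\theta\sum_{k\ge1}C\rho^k\,(4nq^{-k})^\theta=O(n^\theta).
\]
This entropy is the mean of $-\log p_X(w)$, where $p_X(w)$ is the proportion of $w'\in\Omega_n$ with $X(w')=X(w)$. By Markov's inequality, $p_X(w)\ge\exp(-n^{\delta+\epsilon})$ with probability tending to $1$.

The probability that $X_v(w)\ne0$ for some $v\in\mathcal R$ of length $n$ is at most $4Cn(\rho/q)^n$, which tends to $0$. Suppose that there is no such $v$, and that $X(w')=X(w)$. Since $\mathcal R$ is closed under subwords, no word of $\mathcal R$ of length at least $n$ occurs in either cyclic word. So $w'\equiv w$ by Lemma~\ref{lem:local}. Hence $p(w)\ge p_X(w)$ for such $w$.

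\smallskip
\emph{The upper bound.}
Let $N\ge3$, let $j$ be the least integer with $q^j\ge12n$, and assume that $n\ge j+3$. Call $a_1ya_1$ a \emph{block} if $y$ is a reduced word of length $j$ in $a_2,\dots,a_N$. In the basis $B=\{b,a_2,\dots,a_N\}$ with $b=a_1y$, we have
\[
\langle a_1ya_1,\cdot\rangle_A=\langle bb,\cdot\rangle_B ,
\]
as one checks on counting currents. By Lemma~\ref{lem:visible}, equivalent words therefore give every block the same weight.

Let $s=s(w)$ be the total number of occurrences of blocks and their inverses in the cyclic word $w$, and suppose that $s\ge1$. Every $w'\equiv w$ contains $s$ occurrences of words from a set of at most $2s$ words, and this set depends only on $w$. The middle parts of these occurrences are pairwise disjoint, since they are delimited by letters $a_1^{\pm1}$. By \eqref{eq:prob},
\[
p(w)\le\binom ns(2s)^s\cdot2q^{-js}\le2\,(2enq^{-j})^s\le2^{1-s}.
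\]

It remains to bound $s(w)$ from below. Generate a uniformly random reduced word of length $n$ letter by letter, and divide it into $\lfloor n/(j+3)\rfloor$ segments of length $j+3$ and a remainder. Whatever the earlier letters are, a given segment ends in a block with probability at least
\[
\frac{1}{2q^2}\Big(\frac{2N-3}{q}\Big)^j\ge c\,n^{\delta-1},
\]
where $c>0$ depends only on $N$. So the number of blocks stochastically dominates a binomial variable whose mean has order $n^\delta/\log n$. Since $\delta>0$, this number is at least half of that mean with probability tending to $1$. The same is true after conditioning on the word being cyclically reduced, an event of probability at least $2/3$. Hence $p(w)\le\exp(-n^{\delta-\epsilon})$ with probability tending to $1$.
\end{proof}

\end{document}
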